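\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem~\ref{thm:main}}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VC}{\mathcal{VC}}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[The intersection of the Grope filtration]{Higher-order Alexander invariants and the intersection of the Grope filtration of virtual knot concordance}
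\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cochran and Kim showed that the concordance class of a knot is not determined by finitely many higher-order Alexander modules together with its class modulo Gropes of a fixed height. We prove the limiting statement, for all orders and all heights at once, in the topological concordance group of long virtual knots. For every such knot $K$ there are infinitely many pairwise non-concordant long virtual knots that have all the higher-order Alexander modules of $K$ and are Grope concordant to $K$ at every height. In particular, the intersection of the Grope filtration of this group contains an element of infinite order. The proof reduces sliceness in an arbitrary thickened $3$-manifold to sliceness in one fixed $1$-handlebody. There we apply the recent tensor obstruction to disk embedding, of which we give a complete proof. The corresponding question for classical knots remains open.
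\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{slice} if it bounds a locally flat disk in $B^4$. Knots modulo slice knots form the topological concordance group $\mathcal C$. Cochran, Orr and Teichner \cite{COT} approximated slice disks by $n$-solutions and by symmetric Gropes of height $h$. The result is two descending filtrations of $\mathcal C$, the solvable filtration and the Grope filtration. Neither of them stabilizes \cite{CT,CHL}.

Cochran and Kim \cite{CK} showed that this non-triviality persists when the higher-order Alexander modules of \cite{C} are held fixed. Let $K$ have Alexander polynomial of degree greater than $2$, and fix $n$. They found infinitely many pairwise non-concordant knots that cobound Gropes of height $n+2$ with $K$ and share its modules of order less than $n$. Their knots depend on $n$. This leaves the question of what happens for $n=\infty$. Is a knot that bounds Gropes of every height slice? Do the higher-order Alexander modules, taken all together, help to decide this? The von Neumann signatures used in \cite{CK} cannot provide a counterexample, since each of them vanishes on a sufficiently deep term of the filtration.

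We answer these questions in the concordance group $\VC$ of long virtual knots \cite{T,BN}, which contains $\mathcal C$ \cite{BN}. A virtual knot lies in a thickened surface $\Sigma\times I$. It is slice if it bounds a disk in $V\times I$ for \emph{some} $3$-manifold $V$ with boundary $\Sigma$. Replacing the disk by a Grope of height $h$ defines subgroups $\G_h\subset\VC$. Precise definitions are in Section~\ref{sec:virtual}.

\begin{main}[Main Theorem]
Let $K$ be any long virtual knot, for instance a classical one. There are long virtual knots $K_0=K,K_1,K_2,\dots$ with the following properties.
\begin{enumerate}
\item For each $i$, the knot $K^{-1}K_i$ bounds smoothly embedded symmetric Gropes of every height, all in a single thickened $3$-manifold.
\item If $i\ne j$, then $K_i$ and $K_j$ are not topologically concordant.
\item There is an epimorphism $G(K_i)\to G(K)$ of knot groups with perfect kernel. Hence $K_i$ and $K$ have the same higher-order Alexander modules of every order.
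\item If $i\ne j$, then $K_j^{-1}K_i$ has infinite order in $\bigcap_h\G_h$. No nonzero power of it is concordant to a classical knot.
\end{enumerate}
\end{main}

Taking $K$ to be trivial gives the following.

\begin{maincor}
The Grope filtration of $\VC$ has non-trivial intersection. There is a virtual knot with trivial Alexander module that bounds smooth Gropes of every height and is not topologically slice.
\end{maincor}

We should say plainly that the theorem falls short of the classical problem. By part (4) our examples are not classical, and we do not know whether either filtration of $\mathcal C$ has non-trivial intersection. The obstruction below needs a $4$-manifold that maps to a graph and has no second homology with certain twisted coefficients. We do not know how to extract one from an arbitrary slice disk exterior in $B^4$.

The obstruction comes from the 2026 preprints of OpenAI \cite{O1,O2,O3}, which disprove the disk embedding conjecture for free groups. Theorem~\ref{thm:obstruction} is, apart from the choice of words, implicit there. The following ideas in its proof are all theirs: the conjugated commutator relations, the Chern--Simons potentials of the cuts, the exchange of the two sides of a cut, algebraization by symbolic powers, and the finite argument in characteristic $p$. Those preprints are unrefereed, and we need the statement for arbitrary curves in given homotopy classes. We therefore give a full proof and assume none of their results.

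What is new is the passage from one link in one $4$-manifold to a single knot, and all its powers, in every possible $V\times I$, with control of the Alexander modules. As in \cite{CK}, the difficulty is that the knot must be chosen before the $4$-manifold. We add clasps that are invisible in one particular handlebody. The equivariant self-linking numbers of Wall and Schneiderman \cite{S} then force any $V$ that admits a slice disk to contain that handlebody. Next we arrange that the lifts of our knot to a cover of $V$ form an obstructed link. The cover is simplified by an embedding argument borrowed from Boden and Nagel \cite{BN}.

Section~\ref{sec:virtual} contains the definitions, and Section~\ref{sec:fillings} the facts we need about fillings. Section~\ref{sec:obstruction} states the obstruction and carries out its topological part. The Main Theorem is proved in Section~\ref{sec:main}. The rest of the proof of the obstruction is more technical and is postponed to Sections~\ref{sec:potentials} and~\ref{sec:algebra}.

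\section{Virtual concordance and the Grope filtration}\label{sec:virtual}

Manifolds are oriented, and $I=[0,1]$. Let $\Sigma$ be a compact connected surface with one boundary circle. A \emph{long knot} is a smooth oriented proper arc $K\subset\Sigma\times I$ with endpoints in $\partial\Sigma\times\{\frac12\}$. Up to isotopy and stabilization of $\Sigma$, these are the long virtual knots. They are multiplied by boundary connected sum, and $K^{-1}$ is obtained by reversing the orientations of $\Sigma$ and $K$. Capping $\Sigma$ with a disk, and $K$ with a straight arc, gives the \emph{closure} $\bar K\subset\bar\Sigma\times I$.

A \emph{filling} is a compact connected $3$-manifold $V$ with $\partial V=\bar\Sigma$. We identify $\bar\Sigma\times I$ with a collar in $V$, with $\bar\Sigma\times\{0\}=\partial V$. We regard $\bar K$ as a knot in $V\times\{1\}$. It is more usual to place it in $\partial V\times I$, but the two positions are isotopic in $\partial(V\times I)$.

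\begin{defn}
A long knot $K$ is \emph{slice} if $\bar K$ bounds a proper locally flat disk in $V\times I$ for some filling $V$. Long knots $K$ and $K'$ are \emph{concordant} if $K^{-1}K'$ is slice. The concordance classes form a group $\VC$ (see \cite{T,BN}; the verification is the same for smooth and for locally flat disks). The subgroup $\G_h$ consists of the classes whose closures bound an embedded framed symmetric Grope of height $h$, in the sense of \cite{CT}, in some $V\times I$.
\end{defn}

The \emph{group} $G(K)$ is the fundamental group of $\Sigma\times I\setminus K$ with $\Sigma\times\{1\}$ collapsed to a point. It has the Wirtinger presentation given by a diagram. Thus $G(KJ)$ is the amalgam of $G(K)$ and $G(J)$ along a meridian. For $G=G(K)$, the $n$-th \emph{higher-order Alexander module} is $G^{(n+1)}/G^{(n+2)}$, regarded as a module over $\Z[G/G^{(n+1)}]$ \cite{C}.

If $\bar J$ bounds a Seifert surface in $\bar\Sigma\times I$, it has two Seifert matrices $M^\pm$. The matrix $tM^--M^+$ presents the Alexander module of the group of $\bar J$ \cite[Section 7]{BGHNW}.

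\begin{lem}\label{lem:perfect}
Suppose $\det(tM^--M^+)$ is a unit of $\Z[t^{\pm1}]$. Then for every $K$ and $i\ge0$ there is an epimorphism $G(KJ^i)\to G(K)$ with perfect kernel.
\end{lem}

\begin{proof}
The group of $\bar J$ is the quotient of $G(J)$ by the loop $\partial\Sigma\times\{0\}$. The surface $\Sigma\times\{0\}$ misses the Seifert surface, so its loops lie in $G(J)^{(1)}$ and its boundary lies in $G(J)^{(2)}$. Therefore $J$ and $\bar J$ have the same Alexander module, and $G(J)^{(1)}$ is perfect. Abelianizing the $i$ factors $G(J)$ of the amalgam gives the epimorphism. Its kernel is normally generated by perfect subgroups, so it is perfect.
\end{proof}

\section{Fillings and their covers}\label{sec:fillings}

Let $J$ be a null-homotopic knot in the interior of a compact $3$-manifold $V$. Let $\widehat J$ be a lift to the universal cover $\widehat V$, and put
\[
\nu(J)=\sum_{1\ne g\in\pi_1V}\lk(\widehat J,g\widehat J).
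\]
The sum is finite. A crossing change has a sign and a double point loop. It changes $\nu$ by $\pm2$, according to the sign, if the loop is essential in $V$. Otherwise it leaves $\nu$ unchanged. A knot in a ball has $\nu=0$.

\begin{lem}\label{lem:nu}
If $J\times\{1\}$ bounds a topologically embedded disk in $V\times I$, then $\nu(J)=0$.
\end{lem}

\begin{proof}
Distinct lifts of $J$ bound disjoint lifts of the disk in $\widehat V\times I$. Every $2$-cycle in $\widehat V\times I$ can be pushed into $\widehat V\times\{0\}$. So the intersection number of two $2$-chains bounded by disjoint curves in $\widehat V\times\{1\}$ does not depend on the chains, and it equals the linking number of the curves.
\end{proof}

Let $m_1,\dots,m_g\subset\Sigma$ be disjoint curves that cut $\Sigma$ into a connected planar surface. Attaching $2$-handles to $\Sigma\times I$ along the $m_i\times\{1\}$ gives a handlebody $H$. Its boundary is the union of $\Sigma\times\{0\}$ and a disk $\Delta$.

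\begin{lem}\label{lem:split}
Suppose $\Sigma\subset\partial V$ and every $m_i$ is null-homotopic in $V$. Then $V=H\cup_\Delta V'$, compatibly with the collar on $\Sigma$.
\end{lem}

\begin{proof}
By Dehn's lemma and an innermost circle argument, the curves $m_i\times\{1\}$ bound disjoint disks outside the collar of $\partial V$. A regular neighborhood of these disks together with $\Sigma\times I$ is $H$, and its frontier is $\Delta$.
\end{proof}

\begin{lem}\label{lem:embed}
Let $V=H_0\cup_{\Delta_0}U$ be a boundary connected sum, and let $\widetilde V$ be the cover corresponding to $\pi_1H_0$. Then $\widetilde V=H_0\cup_{\Delta_0}U^+$ with $U^+$ simply connected. Every compact subset of $\widetilde V$ has a neighborhood that embeds in $H_0\cup_{\Delta_0}B^3$ by a map that is the identity on $H_0$.
\end{lem}

\begin{proof}
The first assertion follows from van Kampen's theorem. Let $B$ be a collar of $\Delta_0$ in $H_0$. Then $B\cup U^+$ lifts homeomorphically into $\widehat V$.

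Since $V$ is a retract of its double, $\widehat V$ embeds in the universal cover of a closed $3$-manifold. By geometrization, that cover is a connected sum, along a tree, of copies of $S^3$, $\mathbb R^3$ and $S^2\times\mathbb R$. Its compact subsets therefore embed in $S^3$. Embed $B$ together with a large compact part of $U^+$, and take $B^3$ to be the closure of the complement of $B$.
\end{proof}

\section{An obstruction to sliceness in a $1$-handlebody}\label{sec:obstruction}

Let $H_0$ be a handlebody of genus $9$. Let $D_1,\dots,D_7$ be meridian disks for seven of its handles, and let $u_1,u_2$ be the cores of the other two. Inside a small ball $B_i$, form the connected sum of $D_i$ with the Heegaard torus of $S^3$, and call the result $D_i'$. The cores of the two Heegaard solid tori form a Hopf link in $B_i$, with one component on each side of $D_i'$. We call these fourteen curves the \emph{ports}. Put $E_0=H_0\setminus\bigcup D_i'$. Then $\pi_1E_0$ is free on $u_1,u_2$ and the ports.

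Let $\g=\mathfrak{sl}_2(\C)$. Fix $\rho\colon\langle u_1,u_2\rangle\to SL_2(\C)$ with irreducible adjoint representation. By Burnside's theorem there is a finite set $\mathcal U\subset\langle u_1,u_2\rangle$ such that $\Ad\rho(\mathcal U)$ spans $\operatorname{End}\g$. Let $R_1,\dots,R_k$ be the list of all the words
\begin{equation}\label{eq:words}
[[w_1,w_2],[w_3,w_4]],
\end{equation}
in which each $w_s$ has the form $uzu^{-1}$, with $u\in\mathcal U$ and $z$ a port. Repetitions are allowed.

\begin{thm}[compare \cite{O1,O2,O3}]\label{thm:obstruction}
Let $L_1,\dots,L_k$ be disjoint knots in $E_0$ that are freely homotopic in $E_0$ to $R_1,\dots,R_k$. Then the $L_j\times\{1\}$ do not bound disjoint, proper, topologically embedded disks in $X=H_0\times I$.
\end{thm}

In this section, and in Sections~\ref{sec:potentials} and~\ref{sec:algebra}, we assume that such disks exist and work toward a contradiction.

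Let $T_i\subset\partial X$ be the torus $D_i'\times\{1\}\cup\partial D_i\times I\cup D_i\times\{0\}$. Cutting $\partial X$ along all the $T_i$ gives a manifold $E$, which is the connected sum of two copies of $S^1\times S^2$ and fourteen solid tori. Each $T_i$ has a basis $\alpha_i,\beta_i$ with the following property. On the $+$ side, $\alpha_i$ is parallel to a port and $\beta_i$ bounds a disk. On the $-$ side their roles are exchanged.

Let $\Gamma$ be a rose with nine petals, and let $\Gamma_u$ be the union of the two petals $u_1,u_2$. Map $\partial X$ to $\Gamma$ by running a collar of $T_i$ along the $i$-th petal and sending the rest into $\Gamma_u$ in the standard way. Each $L_j$ maps to a null-homotopic loop in $\Gamma_u$, so the map extends over the disks with values in $\Gamma_u$. Since $\Gamma$ is aspherical, it then extends over $X$, by the homotopy extension theorem.

Make this map smoothly transverse to the midpoints of the first seven petals. This requires no change near the disks. Let $Y_i$ be the component of the $i$-th preimage that contains $T_i$, so that $\partial Y_i=T_i$. Cut $X$ along the $Y_i$. The result is a connected smooth $4$-manifold $C$ with faces $E$ and $Y_i^\pm$. It contains the disks, so \emph{all the words \eqref{eq:words} are trivial in $\pi_1C$}.

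Extend $\rho$ trivially over the other seven petals and pull it back to $X$ and $C$. It is trivial on each $Y_i$. Write $i_\pm$ for restriction to the faces $Y_i^\pm$.

\begin{lem}\label{lem:cut}
\begin{enumerate}
\item Both maps $i_+\pm i_-\colon H^1(C;\g_\rho)\to\bigoplus_iH^1(Y_i;\g)$ are onto.
\item A class in $H^2(C;\g_\rho)$ that vanishes on every $Y_i^\pm$ is zero.
\item Exactly one of $\alpha_i,\beta_i$ is zero in $H_1(Y_i;\C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ is homotopy equivalent to a graph, $H^2(X)$ vanishes for every local system. Apply the Mayer--Vietoris sequence to $\g_\rho$, and to its twist by the sign $-1$ across each $Y_i$. This gives (1) and (2).

The image of $H_1(T_i;\C)$ in $H_1(Y_i;\C)$ is a line. If $\alpha_i$ and $\beta_i$ were both nonzero, they would be proportional. Now $i_+c$ always vanishes on $\beta_i$, and $i_-c$ always vanishes on $\alpha_i$. So both would vanish on $\alpha_i$, contradicting (1).
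\end{proof}

The list \eqref{eq:words} is symmetric in the ports. We may therefore rename the two sides of each $T_i$ so that \emph{$\beta_i$ is zero in $H_1(Y_i;\C)$}. Orient $Y_i$ as the face $Y_i^+$.

\begin{lem}\label{lem:quartic}
Let $S$ be a complete Noetherian local $\C$-algebra with maximal ideal $\m$. Let $\phi\colon\pi_1C\to SL_2(S)$ reduce to $\rho$. Then the ideal $\fa$ generated by the entries of $\phi(z)-1$, over all ports $z$, satisfies $\fa^4=0$.
\end{lem}

\begin{proof}
Choose four ports, and let $Z_1,\dots,Z_4\in\g\otimes\fa$ be the logarithms of their images. Modulo $\m\fa^4$, the relations \eqref{eq:words} say that
\[
[[\theta_1Z_1,\theta_2Z_2],[\theta_3Z_3,\theta_4Z_4]]=0\qquad\text{for all }\theta_s\in\Ad\rho(\mathcal U).
\]
By multilinearity this holds for all $\theta_s\in\operatorname{End}\g$. Choose $e_s\in\g$ with $[[e_1,e_2],[e_3,e_4]]\ne0$, and take $\theta_s=\ell_s(\cdot)e_s$ for arbitrary linear forms $\ell_s$. Then $\prod_s\ell_s(Z_s)\in\m\fa^4$. So $\fa^4=\m\fa^4$, and Nakayama's lemma applies.
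\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{thm}[Main Theorem]\label{thm:main}
For every long virtual knot $K$ there are long virtual knots $K_i$, $i\ge0$, with $K_0=K$, that have properties \textup{(1)--(4)} of the Introduction.
\end{thm}

We will take $K_i=KJ^i$ for a single long knot $J$, which we construct in three steps.

\medskip\noindent\textbf{Step 1: a link.} We use the following plumbing operation. Take two disjoint framed knots and an arc joining them. Push a finger of one knot along the arc until it touches the other, and plumb the two framing annuli there. The result is a punctured torus. Its two core curves, pushed off to opposite sides, are isotopic to the original framed link. Its boundary represents the commutator of the two knots, based by means of the arc.

For each word $R_j$, take four new zero-framed parallel copies of the ports that occur in it. Plumb the first to the second and the third to the fourth. Frame the two resulting boundary curves by their surfaces, and plumb them in turn. This gives disjoint punctured tori $S_1,\dots,S_k$. We choose all the arcs disjointly in $E_0$, in homotopy classes for which $L_j=\partial S_j$ represents $R_j$.

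In $H_0\times I$, place the $S_j$ at a level just below the top, and place the surfaces from the first plumbing at a lower level. Join these stages by the traces of the isotopies above. At still lower levels, cap off the copies of the ports by framed disks in the balls $B_i\times I$. The $L_j$ now bound framed capped Gropes of height $2$. Their bodies are disjointly embedded, and their caps meet only other caps.

\medskip\noindent\textbf{Step 2: a knot.} Let $H=H_0\cup_{\Delta_0}H_1$, where $H_1$ is a handlebody of genus $k$ and $\Delta_0$ misses the $D_i$. Choose a disk $\Delta\subset\partial H_1$ disjoint from $\Delta_0$, and let $\Sigma$ be the closure of $\partial H\setminus\Delta$. Let $m_1,\dots,m_g\subset\Sigma$ bound a complete system of meridian disks of $H$. Then $H$ is obtained from $\Sigma\times I$ as in Section~\ref{sec:fillings}.

Start with a short trivial arc $O\subset H_1$ with endpoints on $\Delta$, and band it to each $L_j$. The $j$-th band runs once over the $j$-th handle of $H_1$, crosses $\Delta_0$ once, and then stays in $E_0$. The bands avoid the interiors of the surfaces $S_j$. Call the resulting arc $J_0$.

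The bands join the capped Gropes of Step 1 into a single capped Grope of height $2$ bounded by $\bar J_0$. By Grope height raising \cite[Section 2.7]{FQ}, \emph{$\bar J_0$ bounds smoothly embedded Gropes of every height in $H\times I$}.

The balls $B_i$, the surfaces and the bands all lie in a neighborhood of a graph. By general position we may isotope this neighborhood into $\Sigma\times[0,\frac23)$. The ports lie in balls, so $J_0$ is homotopic to $O$ in $\Sigma\times I$. Let $c$ be a number of crossing changes that suffices to turn $J_0$ into $O$ there.

\medskip\noindent\textbf{Step 3: clasps.} At a level above $\frac23$, take $c+1$ parallel copies of each $m_i$. Replace each copy by its untwisted Whitehead double. Give all the clasps the same sign, namely the sign for which undoing a clasp with essential loop lowers $\nu$ by $2$. Band these doubles to $J_0$ from below, avoiding the interiors of the $S_j$ and of the standard genus one Seifert surfaces of the doubles. This defines $J\subset\Sigma\times I$.

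The copies of the $m_i$ bound disjoint disks in $H$, and these disks miss $J_0$. So the doubles are unknots lying in disjoint balls in $H$. It follows that \emph{$J$ is isotopic to $J_0$ in $H$}, relative to $\Delta$.

\begin{prop}\label{prop:nonslice}
Let $r\ge1$, and let $V$ be any filling for $J^r$. Then the closure of $J^r$ bounds no proper topologically embedded disk in $V\times I$.
\end{prop}

\begin{proof}
Write $N$ for the closure, and suppose that it bounds such a disk. The knot $N$ is null-homotopic, and $\nu(N)=0$ by Lemma~\ref{lem:nu}.

We can also compute $\nu(N)$ by unknotting the $r$ factors one at a time. In each factor, first undo the clasps and then make the $c$ crossing changes. The double point loop of a clasp is conjugate to the corresponding $m_i^{\pm1}$. Hence a factor in which some $m_i$ is essential in $V$ contributes at least $2(c+1)-2c>0$ to $\nu(N)$. Since the total is zero, there is a factor in which every $m_i$ is null-homotopic.

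Apply Lemma~\ref{lem:split} to that factor, so that $V=H\cup_\Delta V'$. After an isotopy in $H$, the knot $N$ is the union of $J_0\subset H$, in its position from Step 2, and an arc in $V'$. That arc is the product of the other factors, so it is homotopic into $\Delta$ relative to its endpoints.

Put $U=H_1\cup_\Delta V'$, and let $\widetilde V=H_0\cup_{\Delta_0}U^+$ be the cover of Lemma~\ref{lem:embed}. Let $N_j$ be the lift of $N$ whose $j$-th band passes through the distinguished copy of $\Delta_0$. The $k$ bands run over different free generators of $\pi_1U$. So the other bands of $N_j$ pass through other lifts of $\Delta_0$, and those lie inside $U^+$. Thus $N_j$ meets $H_0$ only in $L_j$ and its band, and the rest of $N_j$ is an arc in $U^+$.

In particular $N_1,\dots,N_k$ are distinct lifts of $N$, so they bound disjoint lifts of the disk in $\widetilde V\times I$. These lifts are compact. By Lemma~\ref{lem:embed} we may regard them as disjoint disks in $(H_0\cup_{\Delta_0}B^3)\times I$. The boundary of the $j$-th disk lies in $E_0\cup B^3$ and is freely homotopic there to $R_j$. Absorbing $B^3$ into $H_0$, we contradict Theorem~\ref{thm:obstruction}.
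\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K_i=KJ^i$.

\noindent\textbf{Part (1).} The closure of $K^{-1}K$ bounds a smooth disk in some $V\times I$. The closure of $J$ bounds smooth Gropes of every height in $H\times I$. Take the boundary connected sum of $V$ with $i$ copies of $H$.

\noindent\textbf{Parts (2) and (4).} In $\VC$ we have $K_j^{-1}K_i=J^{i-j}$, and $J\in\bigcap_h\G_h$. Suppose that $J^r$ were concordant to a classical knot, possibly the trivial one, for some $r\ne0$. We may take $r>0$. Coning off a local knot would give a topologically embedded disk bounded by the closure of $J^r$. This contradicts Proposition~\ref{prop:nonslice}.

\noindent\textbf{Part (3).} The $S_j$, the Seifert surfaces of the Whitehead doubles, the bands, and a disk bounded by $\bar O$ together form a Seifert surface for $\bar J$. We compute its Seifert matrices.

After they are pushed apart, the cores of the $S_j$ are isotopic to the boundaries of the disjoint surfaces from the first plumbing, with the framings given by those surfaces. The isotopy and the surfaces lie in $\Sigma\times[0,\frac23)$. The cores of a Whitehead surface are a small circle at the clasp and a copy of some $m_i$, framed by $\Sigma$. The copies of the $m_i$ have disjoint projections to $\Sigma$.

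It follows that $M^-$ is the transpose of $M^+$, and that in a suitable basis $M^+$ is block diagonal, with blocks $\left(\begin{smallmatrix}0&1\\0&*\end{smallmatrix}\right)$. So $\det(tM^--M^+)$ is a unit, and Lemma~\ref{lem:perfect} gives the epimorphism. A perfect kernel lies in every term of the derived series. The epimorphism therefore induces isomorphisms of all derived quotients, and so of all higher-order Alexander modules.
\end{proof}

\section{Chern--Simons potentials}\label{sec:potentials}

We return to the manifolds $Y_i$ and $C$ of Section~\ref{sec:obstruction}. We attach an algebraic function to each $Y_i$ and derive from $C$ some identities among these functions.

\subsection{Families of connections}
Let $S$ be a power series ring over $\C$. We write $\m$ for the maximal ideal of whichever local ring is in use. Consider a compact connected manifold with a flat $\C^2$-bundle of holonomy $\rho$. A \emph{family} $A$ over $S$ is a formal power series without constant term whose coefficients are smooth endomorphism-valued $1$-forms. Its curvature is $F_A=dA+A\wedge A$.

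We call $A$ \emph{flat modulo} an ideal $\fr\subset\m$ if $F_A\equiv0\pmod\fr$. In that case it has a based holonomy over $S/\fr$. Every deformation of $\rho$ over $S/\fr$ arises in this way. Two families with the same holonomy agree modulo $\fr$ after a gauge transformation congruent to $1$ modulo $\m$ (see \cite[Section 6]{GM}). By convention, the constant connection $x\,d\theta$ on $\mathbb R/\Z$ has holonomy $\exp x$.

By the Bianchi identity, $F_A$ is closed modulo $\m\fr$. Its class $o\in H^2\otimes\fr/\m\fr$ depends only on the holonomy. It is the obstruction to lifting the holonomy to $S/\m\fr$. If the holonomy lies in $SL_2$, then $o$ has coefficients in $\g_\rho$.

On a closed $3$-manifold put $\cs(A)=\int\tr(\frac12A\wedge dA+\frac13A^3)\in S$. Then
\begin{equation}\label{eq:var}
\cs(A+v)=\cs(A)+\int\tr(F_A\wedge v)+(\text{terms of degree at least two in }v).
\end{equation}
By \eqref{eq:var} and the Bianchi identity, $\cs$ is invariant under the gauge transformations above. So if $A$ is flat modulo $\fr$, then \emph{$\cs(A)$ modulo $\fr^2$ depends only on the holonomy}. If $A$ is a family on a compact $4$-manifold and is flat modulo $\fr$, then by Stokes' theorem the total value of $\cs$ on the boundary is
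\begin{equation}\label{eq:stokes}
\tfrac12\int\tr(F_A\wedge F_A)\in\fr^2.
\end{equation}

\subsection{Algebraic primitives}
Let $\OO\subset\widehat\OO=\C[[z_1,\dots,z_l]]$ be the ring of algebraic power series. It is an excellent regular local ring with completion $\widehat\OO$.

\begin{lem}\label{lem:primitive}
For every proper ideal $\fk\subset\OO$ there is $n\ge8$ with the following property. Suppose that $P\in\widehat\OO$ vanishes at the origin, and that its first partial derivatives lie both in $\fk\widehat\OO$ and in $\OO+\fk^n\widehat\OO$. Then $P\in\OO+\fk^8\widehat\OO$.
\end{lem}

\begin{proof}
Let $\fk^8=\bigcap\mathfrak q_s$ be a primary decomposition, with radicals $\fp_s\supset\fk$. Choose $n\ge8$ with $\fp_s^n\subset\mathfrak q_s$ for all $s$. Consider the Taylor homomorphism
\[
\tau\colon\OO\to\mathcal P=\prod_s(\OO/\fp_s)[w]/(w)^n,\qquad f(z)\mapsto f(z+w).
\]
It makes $\mathcal P$ a finite $\OO$-module. Its completion $\widehat\tau\colon\widehat\OO\to\mathcal P\otimes_\OO\widehat\OO$ is given by the same formula. If all derivatives of $f$ of order less than $n$ lie in $\fp_s$, then $f$ lies in the symbolic power $\fp_s^{(n)}\subset\mathfrak q_s$, by the Zariski--Nagata theorem. Thus $\ker\tau\subset\fk^8$.

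In characteristic zero, $P$ lies in the radical of its Jacobian ideal. Each $\fp_s\widehat\OO$ is radical, by excellence, so $P\in\fp_s\widehat\OO$. The derivatives of $P$ of orders $1,\dots,n-1$ lie in $\OO+\fk\widehat\OO$. Therefore $\widehat\tau(P)\in\mathcal P$. Its class in $\operatorname{coker}\tau$ dies in the completion, so it is zero by faithful flatness. Hence $\widehat\tau(P)=\tau(Q)$ for some $Q\in\OO$, and $P-Q\in(\ker\tau)\widehat\OO\subset\fk^8\widehat\OO$.
\end{proof}

\subsection{The potential of a cut}
Fix $i$ and drop it from the notation. Let $Y'$ and $Y''$ be the Dehn fillings of $Y$ that kill $\beta$ and $\alpha$ respectively. Put $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

Consider the affine scheme of homomorphisms $\pi_1Y\to SL_2$ that send $\alpha$ to a matrix of the form $1+te$. Its tangent space at the trivial homomorphism is $\{v\in H^1(Y;\g):v(\alpha)\in\C e\}$. Choose a tuple $h$ of regular functions, vanishing at that point, such that $(t,h)$ gives linear coordinates on the tangent space. The henselized local ring is then $\OO/\fj$, where $\OO$ is the ring of algebraic series in $(t,h)$ and $\fj\subset\m^2$. The $h$-directions span the subspace
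\[
\{v:v(\alpha)=0\}=H^1(Y'';\g).
\]
Let $\fb\supset\fj$ be the ideal of the locus where $\beta\mapsto1$, and put $\fk=\fb+(t)$. Since $\beta$ is zero in $H_1(Y;\C)$, we have $\fb\subset\m^2$. We use the same letters for the extensions of these ideals to $\widehat\OO$.

\begin{prop}\label{prop:wall}
There are families $A'$ on $Y'$ over $\C[[t,h]]$, and $A''$ on $Y''$ over $\C[[h]]$, with the following properties.
\begin{enumerate}
\item $A'$ is flat modulo $\fb+\fk^8$, and $A''$ is flat modulo $(\fj+\fk^8)|_{t=0}$. In both cases the holonomy is the universal representation.
\item The series $P=\cs(A')$ satisfies $P(0,h)=\cs(A'')$.
\item There is an algebraic series $Q\equiv P\pmod{\fk^8}$. Its first partial derivatives lie in $\fk\cap\m^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $n$ from Lemma~\ref{lem:primitive}, and put $\fj^*=\fj+\fk^{n+1}$. Over $\OO/\fj^*$ the image of $\beta$ is the identity plus a matrix with nilpotent entries. Let $y\in\g\otimes\OO$ lift its logarithm. Use coordinates $\varphi$ and $\psi$ along $\alpha$ and $\beta$. Near the filling solid torus of $Y'$ consider the connection
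\begin{equation}\label{eq:model}
te\,d\varphi+\chi\,y\,d\psi,
\end{equation}
where $\chi$ is a radial function that vanishes near the core and equals $1$ near $\partial Y$. Its curvature lies in $\fb+\fk^{n+1}$. Near $\partial Y$ it is flat modulo $\fj^*$.

Over $\OO/\fj^*$, glue this connection to the flat bundle on $Y$ defined by the universal representation. The gluing matrices $\exp(\varphi te+\psi y)$ are polynomials. So we obtain a projective module over the \emph{algebraic} tensor product $C^\infty(Y')\otimes\OO/\fj^*$, with a connection in the directions of $Y'$. Projective modules and connections lift across nilpotent ideals. Lift ours to a pair $(\mathcal E,\nabla)$ over $C^\infty(Y')\otimes\OO/\fk^{n+1}$. By lifting the frame near the solid torus and using a cutoff function, we may keep the form \eqref{eq:model} there.

Modulo $\m$ the connection is trivial. After passing to power series coefficients, lift its flat frame to a frame of $\mathcal E$ that agrees with the given one near the solid torus. In this frame $\nabla$ is a family defined modulo $\fk^{n+1}$. Lift it to a family $A'$ that is still equal to \eqref{eq:model} near the solid torus. Define $A''$ to be $A'|_{t=0}$ on $Y$ and $y|_{t=0}\,d\psi$ on the other solid torus. Then (1) holds. At $t=0$ the integrand of $\cs$ vanishes on both solid tori, which gives (2).

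Let $z$ be one of the coordinates $t,h$. By \eqref{eq:var},
\[
\partial_zP=\int\tr(F_{A'}\wedge\partial_zA')\in\fb+\fk^{n+1}\subset\fk\cap\m^2.
\]
Write $\mathcal E$ as a summand of a free module, and let $D_z\colon\mathcal E\to\mathcal E/\fk^n\mathcal E$ be $\partial_z$ followed by the projection. Then $\int\tr(F_\nabla\wedge[D_z,\nabla])$ belongs to $\OO/\fk^n$. In our frame $D_z=\partial_z+\zeta$ for some matrix $\zeta$, so $[D_z,\nabla]=\partial_zA'-\nabla\zeta$. The term containing $\nabla\zeta$ integrates to zero, by the Bianchi identity. Thus $\partial_zP\in\OO+\fk^n\widehat\OO$, and (3) follows from Lemma~\ref{lem:primitive}.
\end{proof}

\subsection{The identities}
Restore the subscripts, and put
\[
\Psi(t,h,h')=\sum_{i=1}^7\bigl(Q_i(t_i,h_i)-Q_i(0,h_i')\bigr),\qquad
b_i(h_i)=\partial_{t_i}Q_i(0,h_i).
\]
These series are algebraic, and $\Psi\in\m^3$. Write $\nabla\Psi$ for the vector of partial derivatives with respect to $h$ and $h'$ only.

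\begin{prop}\label{prop:vertex}
There are tuples $\xi^\pm=(\xi_i^\pm)$ of series without constant term, in $t$ and further variables $x$, with the following properties.
\begin{enumerate}
\item $\Psi(t,\xi^+,\xi^-)=0$.
\item The ideal generated by $\nabla\Psi(t,\xi^+,\xi^-)$ contains every product of four of the $t_i$, and every product of four of the $b_i(\xi_i^-)$.
\item The two matrices $\partial_x(\xi^+\pm\xi^-)$ are square and invertible at the origin.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha_i^+$ denote $\alpha_i$ in the face $Y_i^+$. For a cocycle $c$ we have $(i_+c\pm i_-c)(\alpha_i)=c(\alpha_i^+)$. So by Lemma~\ref{lem:cut}(1), cocycles on $C$ take arbitrary values on the $\alpha_i^+$.

Consider the scheme of homomorphisms $\pi_1C\to SL_2$ that send each $\alpha_i^+$ to a matrix $1+t_ie$. Its completed local ring at $\rho$ is $S/\fr$, where $S=\C[[t,x]]$ and $\fr\subset\m^2$. Let $\fa\supset\fr$ be the ideal of the locus where all the ports map to $1$. Lemma~\ref{lem:quartic} gives
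\[
\fa^4\subset\fr.
\]

Restriction to $Y_i^\pm$ gives homomorphisms $\C[[t_i,h_i]]\to S/\fr$. Lift them to homomorphisms
\[
f_i^+\colon(t_i,h_i)\mapsto(t_i,\xi_i^+),\qquad f_i^-\colon(t_i,h_i)\mapsto(0,\xi_i^-)
\]
into $S$. Both send $\fj_i$ into $\fr$ and $\fk_i$ into $\fa$. Also $f_i^+(\fb_i)\subset\fr$, because $\beta_i$ bounds a disk on the $+$ side. So $f_i^+A_i'$ and $f_i^-A_i''$ are flat modulo $\fr$, and their holonomies are restrictions of the universal representation of $\pi_1C$. Moreover $t_i$ and $b_i(\xi_i^-)$ lie in $\fa$, so all the products in (2) lie in $\fr$.

Put $v=\nabla\Psi(t,\xi^+,\xi^-)$. We claim that
\begin{equation}\label{eq:two}
\Psi(t,\xi^+,\xi^-)\in\fr^2\qquad\text{and}\qquad(v)=\fr.
\end{equation}
Replacing $Q_i$ by $P_i$ changes the first expression by an element of $\fa^8\subset\fr^2$. It changes the entries of $v$ by elements of $\fa^7\subset\m\fr$. So it suffices to prove \eqref{eq:two} with $P_i$ in place of $Q_i$.

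The boundary of $C$ is the connected sum of two copies of $S^1\times S^2$ and all the $Y_i'$ and $-Y_i''$. Attach $3$-handles and a $4$-handle to obtain a manifold $\widehat C$ with the same fundamental group and with boundary $\coprod_i(Y_i'\sqcup-Y_i'')$. Realize the universal representation by a family on $\widehat C$. Since $\cs$ modulo $\fr^2$ depends only on the holonomy, \eqref{eq:stokes} and Proposition~\ref{prop:wall}(2) give the first half of \eqref{eq:two}.

Let $o\in H^2(\widehat C;\g_\rho)\otimes\fr/\m\fr$ be the obstruction class. By \eqref{eq:var} the entries of $v$ lie in $\fr$. Modulo $\m\fr$, and up to sign, they are the pairings of $o|_{Y_i'}$ and $o|_{Y_i''}$ with a basis of the classes in $H^1$ that vanish on $\alpha_i$. Suppose $(v)\neq\fr$. Then some nonzero linear form $\lambda$ on $\fr/\m\fr$ kills all the entries of $v$.

By Poincar\'e duality, $\lambda(o)$ vanishes on $Y_i''$. On $Y_i'$ it is dual to a multiple of $\alpha_i$, which is the core of the filling torus. So $\lambda(o)$ vanishes on every $Y_i^\pm$, and by Lemma~\ref{lem:cut}(2) it vanishes on $C$. Let $\fr'\subset\fr$ be the ideal defined by $\ker\lambda$. Then the universal representation lifts to $S/\fr'$. After modifying the lift by a cocycle, we may assume that each $\alpha_i^+$ still has the prescribed form. Hence $S/\fr'\to S/\fr$ splits. This is impossible, because $\fr\subset\m^2$ makes any splitting surjective. This proves \eqref{eq:two}.

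Next we correct $\xi=(\xi^+,\xi^-)$. Write $\Psi(t,\xi)=v^TMv$ for a matrix $M$ over $S$. Taylor's formula gives
\[
\Psi(t,\xi+w)=\Psi(t,\xi)+v^Tw+w^T\Theta(w)w.
\]
Here $\Theta$ has entries in the maximal ideal of $S[[w]]$, since $\Psi\in\m^3$. The equation $W=-M-W^T\Theta(Wv)W$ can be solved by $\m$-adic iteration. Replace $\xi$ by $\xi+Wv$. Then (1) holds. The new $\xi$ agrees with the old one modulo $\fr$. The new $v$ agrees with the old one modulo $\m\fr$, so it still generates $\fr$. Thus (2) holds.

Finally, at the origin the $x$-directions are the cocycles that vanish on all the $\alpha_i^+$, and $\partial_x(\xi^+\pm\xi^-)$ is $i_+\pm i_-$. By Lemma~\ref{lem:cut}(1), both maps are onto $\bigoplus_iH^1(Y_i'';\g)$. Restrict $x$ to a linear subspace complementary to both kernels. This preserves (1) and (2) and gives (3).
\end{proof}

\section{The algebraic obstruction}\label{sec:algebra}

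Let $\Bbbk$ be a field of characteristic $p>0$, and put $\Lambda=\Bbbk[t_1,\dots,t_7]/(t_1^2,\dots,t_7^2)$. Let $z=(h_0,h_1,\dots,h_7)$ be $2l$ variables, divided into eight blocks. Take series $P_i\in\Bbbk[[h_i]]$ for $0\le i\le7$, and $b_i\in\Bbbk[[h_i]]$ for $1\le i\le7$. Put
\[
\Phi=\sum_{i=0}^7P_i,\qquad\Phi_t=\Phi+\sum_{i=1}^7t_ib_i.
\]

\begin{prop}[compare \cite{O1,O2}]\label{prop:finite}
Let $x$ be $l$ variables. There are no $\xi\in\Lambda[[x]]^{2l}$ and $\eta\in\Bbbk[[x]]^{2l}$, both vanishing at $t=x=0$, that satisfy all of the following.
\begin{enumerate}
\item $\Phi_t(\xi)=0$ and $\Phi(\eta)=0$.
\item For any four distinct indices in $\{1,\dots,7\}$, the product of the $t_i$ lies in the ideal $(\partial_z\Phi_t(\xi))$, and the product of the $b_i(\eta)$ lies in the ideal $(\partial_z\Phi(\eta))$.
\item At $t=x=0$, the images of $\partial_x\xi$ and $\partial_x\eta$ are complementary in $\Bbbk^{2l}$.
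\end{enumerate}
\end{prop}

\begin{proof}
Suppose they exist. Let $\Omega$ be the algebra of differential forms in $z$, modulo the $p$-th powers of the variables. The $p$-th powers of any coordinate system generate the same ideal, and $d$ descends to $\Omega$. We have $\Omega=\bigotimes\Omega_i$, with one factor for each block. Let $\int$ extract the coefficient of $\prod z_s^{p-1}dz_s$. It vanishes on exact forms. Extend $d$ and $\int$ linearly over $\Lambda$.

By (3), the images of $\xi$ and $\eta$ are cut out by series $f_1,\dots,f_l\in\Lambda[[z]]$ and $g_1,\dots,g_l\in\Bbbk[[z]]$, and $(f|_{t=0},g)$ is a coordinate system. Put
\[
\omega_t=\prod_sf_s^{p-1}df_s\in\Omega\otimes\Lambda,\qquad
\sigma=\prod_sg_s^{p-1}dg_s\in\Omega.
\]
Both forms are closed. The product $\omega_0\wedge\sigma$ generates the one-dimensional socle of $\Omega$, so $\int\omega_0\wedge\sigma\ne0$. Since $f_s^p=0$ in $\Omega\otimes\Lambda$, the form $\omega_t$ is killed by every $f_s$ and $df_s$. Likewise $\sigma$ is killed by every $g_s$ and $dg_s$. So (1) gives
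\[
d\Phi_t\wedge\omega_t=0,\qquad d\Phi\wedge\sigma=0.
\]

Let $\HH_i$ be the homology of $(\Omega_i,dP_i\wedge)$. Then $\HH=\bigotimes\HH_i$ is the homology of $(\Omega,d\Phi\wedge)$. The operator $d$ induces a differential $\delta$ on each $\HH_i$, and the tensor product differential on $\HH$. The linear form $\ell=\int\omega_0\wedge(\cdot)$ is well defined on $\HH$ and kills the image of $\delta$. We have $\delta[\sigma]=0$ and $\ell[\sigma]\ne0$.

Let $\iota_s$ denote contraction with $\partial/\partial z_s$. It is a null-homotopy for multiplication by $\partial\Phi/\partial z_s$, so the Jacobian ideal of $\Phi$ kills $\HH$. By (2), every product of four distinct $b_i$ therefore kills $[\sigma]$. Put $U_i=\ker(b_i\colon\HH_i\to\HH_i)$. Since $b_i$ embeds $\HH_i/U_i$ in $\HH_i$, this says:
\begin{equation}\label{eq:four}
[\sigma]\text{ maps to zero when any four of }\HH_1,\dots,\HH_7\text{ are replaced by }\HH_i/U_i.
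\end{equation}

For $i\ge1$, split the filtration $\operatorname{im}\delta\subset\ker\delta\subset\HH_i$ as
\[
\HH_i=\operatorname{im}\delta\oplus Z_i\oplus Z_i',\qquad\ker\delta=\operatorname{im}\delta\oplus Z_i.
\]
Choose the splitting to be graded, and such that $U_i$ is the sum of its intersections with the three summands. This is done by splitting the induced filtration of $U_i$ first and then extending. The projection $\pi_i$ onto $Z_i$ preserves $U_i$, and it is chain homotopic to the identity of $(\HH_i,\delta)$. Hence $\sigma'=(1\otimes\pi_1\otimes\dots\otimes\pi_7)[\sigma]$ also satisfies \eqref{eq:four}, and $\ell(\sigma')\ne0$.

Expand $\sigma'$ using homogeneous bases of the $Z_i$ that extend bases of the $Z_i\cap U_i$. By \eqref{eq:four}, each term has at most three of its last seven factors outside the $U_i$. Some term $c_0\otimes\dots\otimes c_7$ is not killed by $\ell$. After renumbering, it satisfies $\delta c_i=0$ and $b_ic_i=0$ for $1\le i\le4$. For these $i$,
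\[
db_i\wedge c_i=\delta(b_ic_i)-b_i\,\delta c_i=0\quad\text{in }\HH_i.
\]
So we may choose representing cycles, still written $c_i$, and forms $c_i'$ with $db_i\wedge c_i+dP_i\wedge c_i'=0$.

Now set $t_5=t_6=t_7=0$, and put
\[
\gamma=c_0\wedge\bigwedge_{i=1}^4(c_i+t_ic_i')\wedge c_5\wedge c_6\wedge c_7.
\]
Then $d\Phi_t\wedge\gamma=0$, and so $(\partial\Phi_t/\partial z_s)\gamma=d\Phi_t\wedge\iota_s\gamma$. It follows that $\omega_t\wedge\gamma$ is killed by every $\partial\Phi_t/\partial z_s$, as well as by every $f_s$. By (2) it is killed by $t_1t_2t_3t_4$. But $\int\omega_t\wedge\gamma$ has nonzero constant term, so it is a unit. Since $t_1t_2t_3t_4\neq0$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Assuming that the disks exist, we obtained the series $\xi^\pm$ of Proposition~\ref{prop:vertex}. Parts (1) and (2) of that proposition form a finite system of equations. Its unknowns are $\xi^\pm$ and the coefficients that express the ideal memberships. The equations are given by algebraic series, because the $Q_i$ are algebraic. By Artin approximation \cite{A}, the system has a solution in algebraic series that agrees with the given one modulo $\m^2$. So part (3) holds for this solution as well.

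By Eisenstein's theorem, all the coefficients of these finitely many algebraic series, and of the $Q_i$, lie in a finitely generated subring of $\C$. Adjoin the inverses of the two determinants in part (3), and reduce modulo a maximal ideal. Then Proposition~\ref{prop:vertex} holds over a finite field $\Bbbk$.

Reduce modulo the $t_i^2$, and put
\[
h_0=h',\qquad P_0=-\sum_iQ_i(0,h_i'),\qquad P_i=Q_i(0,h_i)\quad(i\ge1).
\]
Then $\Psi$ becomes $\Phi_t$. Let $\xi$ be given by $(h,h')=(\xi^+,\xi^-)$, and let $\eta$ be given by $(h,h')=(\xi^-,\xi^+)|_{t=0}$. Exchanging $h$ and $h'$ changes the sign of $\Phi$. So conditions (1) and (2) of Proposition~\ref{prop:finite} hold. Condition (3) holds because
\[
\det\begin{pmatrix}\partial_x\xi^+&\partial_x\xi^-\\ \partial_x\xi^-&\partial_x\xi^+\end{pmatrix}
=\det\partial_x(\xi^++\xi^-)\,\det\partial_x(\xi^+-\xi^-)\ne0
\]
at the origin. This contradicts Proposition~\ref{prop:finite}.
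\end{proof}

\end{document}
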